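\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[A short construction of a singular critical potential]{A short construction of a singular critical potential for the Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Duyckaerts' theorem that a potential with one pole of size $|\log r|^2/r^2$ can have quasi-modes of any prescribed order concentrating at the pole. The quasi-modes are multiples of $e^{\varphi}-1$, where $\varphi$ is a bump function. They need no truncation, and the error they leave in the equation is a constant multiple of the potential well itself.
\end{abstract}

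\maketitle

\section{Introduction}

Let $V$ be a real function on $\RR^d$, $d\geq 1$, and write $r=|x|$. We are concerned with the operator $P=-\Delta+V$ and the Cauchy problem
\begin{equation}
\label{LS}
i\partial_t U=PU,\qquad U(0)=U_0\in L^2(\RR^d).
\end{equation}
When $V=0$, solutions obey Strichartz estimates and gain half a derivative locally:
\begin{equation}
\label{smoothing}
\|\chi U\|_{L^2(0,T;H^{1/2})}\leq C\|U_0\|_{L^2},\qquad \chi\in C_0^\infty(\RR^d).
\end{equation}
These properties survive some singularities of $V$. Ruiz and Vega \cite{RV} obtained local smoothing for rough potentials by perturbation of the free equation. For $V=a/r^2$ with $d\geq 3$ and $a>-(d-2)^2/4$, Strichartz estimates are proved in \cite{BPSTZ}, and smoothing estimates global in time in \cite{M}. Several inverse-square poles are allowed in \cite{D1}.

In the other direction, Goldberg, Vega and Visciglia \cite{GVV} showed that global Strichartz estimates can fail if $V$ decays more slowly than $r^{-2}$ at infinity. At the pole, Duyckaerts \cite{D2} showed that an extra factor $|\log r|^2$ can destroy both \eqref{smoothing} and the local Strichartz estimates. The purpose of this note is to give a simpler proof of his main result.

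\begin{theo}[Duyckaerts]
\label{main}
For all integers $d\geq 1$ and $N\geq 0$ one can find:
\begin{itemize}
\item a compactly supported radial potential $V\geq 0$, smooth on $\RR^d\setminus\{0\}$, and constants $C,r_0>0$, with
\begin{equation}
\label{size}
\frac{|\log r|^2}{Cr^2}\leq V\leq \frac{C|\log r|^2}{r^2},\qquad 0<r\leq r_0;
\end{equation}
\item positive numbers $\lambda_n$, $n\geq n_0$, increasing to $+\infty$;
\item radial functions $u_n\in C^\infty_0(\RR^d)$, $n\geq n_0$, whose supports are the annuli
\[
A_n=\{\rho_n\leq r\leq 2\rho_n\},\qquad \rho_n=\frac{\log\lambda_n}{\lambda_n};
\]
\end{itemize}
such that $\|u_n\|_{L^1}=1$ and the errors $f_n=(-\Delta+V-\lambda_n^2)u_n$ satisfy
\begin{equation}
\label{error}
\|\partial_r^j f_n\|_{L^\infty}=O(\lambda_n^{j-N})\quad\text{as } n\to+\infty,\quad\text{for every integer } j\geq 0.
\end{equation}
\end{theo}

Our quasi-modes also satisfy
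\begin{equation}
\label{sup}
\|u_n\|_{L^\infty}\leq C\rho_n^{-d},
\end{equation}
which is convenient for recovering the consequences drawn in \cite{D2}. To state them, let $P$ be the Friedrichs extension of $-\Delta+V$ from $C_0^\infty(\RR^d\setminus\{0\})$.

\begin{corol}[Duyckaerts]
\label{cor}
Let $V$ be the potential constructed for Theorem \ref{main}, let $T>0$, and let $\chi\in C_0^\infty(\RR^d)$ with $\chi(0)\neq 0$. For each estimate below, there is no constant $C$ making it true for all solutions of \eqref{LS} with $U_0\in C_0^\infty(\RR^d\setminus\{0\})$:
\begin{align}
\|\chi U\|_{L^1(0,T;L^q)}&\leq C\|U_0\|_{L^{q_0}}, && 1\leq q_0<q\leq\infty; \label{a}\\
\|\chi U\|_{L^1(0,T;H^\sigma)}&\leq C\|U_0\|_{L^2}, && \sigma>0; \label{b}\\
\|\chi U(T)\|_{L^q}&\leq C\|U_0\|_{L^{q'}}, && 2<q\leq\infty,\ \ \tfrac1q+\tfrac1{q'}=1; \label{c}\\
\|\chi U\|_{L^1(0,T;L^q)}&\leq C\|(1+P)^{\sigma/2}U_0\|_{L^2}, && 0\leq\sigma\leq1,\ \ \tfrac12-\tfrac1q>\tfrac{\sigma}{d}. \label{d}
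\end{align}
\end{corol}

\begin{rems}\leavevmode
\begin{itemize}
\item We keep the geometry of \cite{D2}: a sequence of wells at heights $\lambda_n^2$, placed on annuli of size $\log\lambda_n/\lambda_n$. Castro and Zuazua \cite{CZ} had earlier used concentration on a sequence of shrinking intervals for wave equations with rough coefficients. The idea of testing Strichartz estimates on quasi-modes is attributed in \cite{D2} to Zworski.

\item The proof in \cite{D2} is the only earlier one we know. It reduces the problem to one dimension, builds the wells from the solution $e^{-\sqrt{1+s^2}}$ of a model equation, and truncates both the wells and the solutions. Its main lemma controls the truncation error through Leibniz' formula and the exponential decay of all derivatives of the model solution. We replace these steps by the identity
\begin{equation}
\label{key}
(-\Delta+Q)(e^\varphi-1)=-Q,\qquad\text{where } Q=|\nabla\varphi|^2+\Delta\varphi .
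\end{equation}
It holds in every dimension, and if $\varphi$ has compact support, then so do $Q$ and $e^\varphi-1$. As the height of $\varphi$ increases, $e^\varphi-1$ grows exponentially, while the error $-Q$ grows only quadratically. We also take $\lambda_n=e^n$, which removes the implicit definition of the frequencies in \cite{D2}.

\item Identity \eqref{key} is a rewriting of the classical formula $\Delta e^\varphi=Qe^\varphi$, which defines the Witten Laplacian on functions \cite{W}. The usual quasi-modes for that operator are products of $e^\varphi$ with a cutoff, as in \cite{HS}. Subtracting a constant from an exponential to make it vanish on a boundary is familiar from the barrier in Hopf's lemma.

\item In the arXiv version of \cite{D2}, to which we refer throughout, the failure of \eqref{c} is stated for $q>1$. The argument given there uses $q'<q$, that is $q>2$. For $q=2$ the estimate is true by unitarity.
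\end{itemize}
\end{rems}

We deduce the corollary in Section \ref{seccor}. Section \ref{secthm}, which can be read on its own, proves the theorem and \eqref{sup}. The positive constants $c$, $C$, $C_j$ never depend on $n$, and $|A|$ is the Lebesgue measure of a set $A$.

\section{Proof of the corollary}
\label{seccor}

As in \cite{D2}, we test the estimates on $U_n(t)=e^{-itP}u_n$. Duhamel's formula gives
\[
\|U_n(t)-e^{-it\lambda_n^2}u_n\|_{L^2}\leq T\|f_n\|_{L^2},\qquad 0\leq t\leq T.
\]
Since $f_n$ is supported in $A_n$, the Cauchy--Schwarz inequality and \eqref{error} show that, for large $n$,
\[
\|U_n(t)\|_{L^1(A_n)}\geq 1-T|A_n|\,\|f_n\|_{L^\infty}\geq \tfrac12 .
\]
For large $n$ we also have $|\chi|\geq|\chi(0)|/2$ on $A_n$. H\"older's inequality now yields the first of the following bounds, uniformly for $0\leq t\leq T$. The second comes from $\|u_n\|_{L^1}=1$ and \eqref{sup}:
\begin{equation}
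\label{norms}
\|\chi U_n(t)\|_{L^q}\geq c\rho_n^{d/q-d},\qquad \|u_n\|_{L^{q_0}}\leq C\rho_n^{d/q_0-d},\qquad 1\leq q,q_0\leq\infty .
\end{equation}
If $q>q_0$, the quotient of these two norms tends to infinity. This rules out \eqref{a}, and also \eqref{c} on taking $q_0=q'$. Since $H^\sigma\subset L^q$ for some $q>2$, estimate \eqref{b} would imply a case of \eqref{a}, so it fails too.

Finally, $(1+P)u_n=(1+\lambda_n^2)u_n+f_n$ has $L^2$ norm at most $C\lambda_n^2\rho_n^{-d/2}$. By the spectral theorem and H\"older's inequality,
\[
\|(1+P)^{\sigma/2}u_n\|_{L^2}\leq\|u_n\|_{L^2}^{1-\sigma/2}\|(1+P)u_n\|_{L^2}^{\sigma/2}\leq C\lambda_n^\sigma\rho_n^{-d/2}.
\]
Thus \eqref{d} and \eqref{norms} would give $(\lambda_n/\log\lambda_n)^{d/2-d/q}\leq C\lambda_n^\sigma$. This is false for large $n$, because $d/2-d/q>\sigma$. \qed

\section{Proof of the theorem}
\label{secthm}

Let $M=N+d+2$. Fix a smooth radial function $\theta:\RR^d\to[0,M]$ whose support is exactly $\{1\leq r\leq2\}$ and which equals $M$ on $B=\{4/3\leq r\leq 5/3\}$. Fix an integer $n_0\geq\max(3,\,2\|\Delta\theta\|_{L^\infty})$, and for $n\geq n_0$ put
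\[
\lambda_n=e^n,\qquad \rho_n=ne^{-n},\qquad \varphi_n(x)=n\,\theta(x/\rho_n).
\]
The support of $\varphi_n$ is $A_n=\{\rho_n\leq r\leq2\rho_n\}$. These annuli accumulate only at the origin, and they are disjoint because $\rho_n/\rho_{n+1}\geq 3e/4>2$.

\subsection*{The potential}
Since $n/\rho_n=\lambda_n$, the chain rule gives
\[
Q_n:=|\nabla\varphi_n|^2+\Delta\varphi_n=\lambda_n^2\Bigl(|\nabla\theta|^2+\frac1n\Delta\theta\Bigr)(x/\rho_n).
\]
This function is smooth, radial and supported in $A_n$. The choice of $n_0$ and the inequality $\rho_n^{-1}\leq\lambda_n$ give
\begin{equation}
\label{Q}
Q_n\geq-\tfrac12\lambda_n^2,\qquad \|\partial_r^jQ_n\|_{L^\infty}\leq C_j\lambda_n^{2+j}\quad(j\geq0).
\end{equation}
Let $E$ be any smooth nonincreasing function on $(0,\infty)$ which equals $\lambda_n^2$ on each interval $[\rho_n,2\rho_n]$ and vanishes for $r\geq3\rho_{n_0}$. (Join the successive constant values by smooth monotone steps in the gaps.) Define
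\[
V(x)=E(r)+\sum_{n\geq n_0}Q_n(x).
\]
The sum is locally finite away from $0$, so $V$ is smooth there. It is radial and compactly supported. It equals $\lambda_n^2+Q_n$ on $A_n$ and $E$ outside the annuli, so by \eqref{Q}
\[
0\leq \tfrac12E\leq V\leq CE .
\]
If $\rho_{n+1}\leq r\leq\rho_n$, then $\rho_n/e\leq r\leq\rho_n$ and $n/2\leq|\log r|\leq n$. Using also the monotonicity of $E$, we get
\[
\tfrac12\lambda_n\leq\frac{|\log r|}{r}\leq e\lambda_n,\qquad \lambda_n^2\leq E(r)\leq e^2\lambda_n^2 .
\]
This proves \eqref{size} with $r_0=\rho_{n_0}$.

\subsection*{The quasi-modes}
Define
\[
u_n=\frac{e^{\varphi_n}-1}{m_n},\qquad m_n=\|e^{\varphi_n}-1\|_{L^1}.
\]
Then $u_n$ is smooth and radial, its support is exactly $A_n$, and $\|u_n\|_{L^1}=1$. Since $V-\lambda_n^2=Q_n$ on $A_n$ and $\Delta e^{\varphi_n}=Q_ne^{\varphi_n}$,
\[
f_n=(-\Delta+Q_n)u_n=\frac{-Q_ne^{\varphi_n}+Q_n(e^{\varphi_n}-1)}{m_n}=-\frac{Q_n}{m_n}.
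\]
On $\rho_nB$ the function $e^{\varphi_n}-1$ takes its maximum value $\lambda_n^M-1$. Hence
\[
m_n\geq|B|\,\rho_n^d\,(\lambda_n^M-1)\geq c\lambda_n^{M-d}=c\lambda_n^{N+2}.
\]
The first inequality gives \eqref{sup}. Dividing the derivative bound in \eqref{Q} by $m_n$ gives \eqref{error}. \qed

\begin{rem}
The same argument gives the quasi-modes of infinite order mentioned in \cite{D2}. Given $\eps>0$, keep $\lambda_n=e^n$, take $n_0$ large, and put
\[
k_n=n^{1+\eps/2},\qquad \rho_n=k_ne^{-n},\qquad \varphi_n(x)=k_n\theta(x/\rho_n).
\]
We still have $k_n/\rho_n=\lambda_n$ and $\rho_n/\rho_{n+1}\to e$. So \eqref{Q} is unchanged, and $V$ is comparable to $|\log r|^{2+\eps}/r^2$ near $0$. Now $m_n\geq c\lambda_n^{-d}e^{Mk_n}$ grows faster than every power of $\lambda_n$, so \eqref{error} holds for all $N$ at once.
\end{rem}

\end{document}
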